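\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Bm}{B_{\max}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Exact orbital thresholds and polarized images of charged particles in Schwarzschild--Melvin spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all circular orbits of charged test particles around a Schwarzschild--Melvin black hole, for every specific charge $e$ and every field strength $B$. The largest field that admits circular orbits, previously found numerically, is obtained in closed parametric form, and it is proved to be the sharp bound for stable orbits as well. All marginally stable orbits are given explicitly and counted: there are at most four for each sense of rotation. Besides the light-ring value $B_cM\simeq0.189$, we find two further critical fields, $B_1M\simeq0.350$ and $B_2M\simeq0.368$. They control an unstable gap that interrupts the stable orbits. The gap occurs for some $B$ if and only if $|e|>e_*\simeq3.82$, and for all sufficiently weak fields if and only if $|e|\ge5$. We also give the polarized images of every order exactly for an observer on the axis. For a known mass and distance, the radius, polarization angle and period of one such image generically determine $B$ and $|e|$.
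\end{abstract}

\section{Introduction}

Polarimetric observations of M87$^*$ by the Event Horizon Telescope point to ordered magnetic fields close to the horizon \cite{EHT}. To interpret such data one needs to know where the emitting charges can orbit and what polarization they send to the observer. The second question has been studied with semi-analytic models of rings and hotspots, in which the velocity and the field are prescribed \cite{Narayan,Gelles,Vincent}. The first requires the equations of motion. For a uniform test field on a Schwarzschild background \cite{Wald}, the innermost stable circular orbit (ISCO) is well understood \cite{FS}.

When the field also curves spacetime, the standard model is the Schwarzschild--Melvin black hole (SMBH) found by Ernst \cite{Ernst}. Charged motion in it was first studied in \cite{GP,Dadhich}. Its light rings disappear at a critical field $B_c\simeq0.189/M$ \cite{GP,Junior}, and its neutral orbits have been classified by Bizyaev \cite{Bizyaev}. For charged particles, Lim derived the energy and angular momentum of circular orbits, studied their stability in an expansion about the test-field limit \cite{Lim15}, and treated the pure Melvin universe \cite{Lim20}. ISCOs for selected parameters were computed in \cite{Shaymatov}, and in \cite{Siahaan} for a deformed version of the metric.

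The work closest to ours is that of Du, Zhu, Gao and Guo \cite{Du}. They showed that one sense of rotation requires $B<B_c$. For the other sense they reduced existence to a discriminant inequality, which they solved numerically. They then located ISCOs and ray-traced polarized images in examples. As far as we know, the existence boundary has not been obtained analytically, and the number of marginally stable orbits and the extent of the stable region have not been determined.

In this work we settle these questions for all $(e,B)$. The key step is to treat the charge as a function of the radius and speed of the orbit. Along the curve of marginally stable orbits, the derivative of this function is a product of two factors whose zeros can be counted exactly. The resulting picture contains more than one ISCO for each sense of rotation. There are a slow and a fast branch, an outermost orbit, and an unstable gap whose thresholds we determine. We then use the explicit orbital speeds to obtain exact statements about the polarization.

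Sec.~\ref{s2} analyses the circular orbits and Sec.~\ref{s3} their radiation. Sec.~\ref{s4} states the main theorems and completes their proofs, and Sec.~\ref{s5} concludes. All arguments are analytic. The quoted values of the thresholds are rounded solutions of the displayed equations and are not used in the proofs.

\section{SMBH spacetime and ISCOs of charged particles}\label{s2}

We set $G=c=M=1$ and take $B>0$. With $\rho=r\sin\theta$, the solution is
\begin{equation}
ds^2=\Lambda^2\Big(-f\,dt^2+\frac{dr^2}{f}+r^2d\theta^2\Big)+\frac{\rho^2}{\Lambda^2}d\phi^2,\qquad A=\frac{B\rho^2}{2\Lambda}d\phi,
\end{equation}
where $f=1-2/r$ and $\Lambda=1+B^2\rho^2/4$. We work in $r>2$. A particle with specific charge $e$, energy $E$ and canonical angular momentum $L$ obeys $\Lambda^4(\dot r^2+r^2f\dot\theta^2)=E^2-V$, with
\begin{equation}\label{V}
V=f(r)W(\rho),\qquad W=\Lambda^2(1+u^2),\qquad u=\frac L\rho+\frac{B(BL-2e)}4\rho .
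\end{equation}

\subsection{Circular orbits}

Circular orbits are the critical points of $V$ at fixed $L$. Off the equator, $V_\theta=0$ forces $W_\rho=0$, and then $V_r=f_rW>0$. So every circular orbit is equatorial. On such an orbit $V_{r\theta}=0$ and $V_{\theta\theta}=-rfW_\rho=rf_rW>0$. The vertical frequency with respect to $t$ is therefore exactly Keplerian,
\[
\Omega_\theta^2=\frac{fV_{\theta\theta}}{2r^2V}=\frac1{r^3},
\]
and stability is decided by the radial direction alone.

From now on $\theta=\pi/2$, and a prime denotes $d/ds$ with $s=\ln r$. Define
\begin{equation}
x=\frac{B^2r^2}4,\qquad p=\frac1{r-2},\qquad q=\frac{2x}{1+x},\qquad N=\Lambda\sqrt f,
\end{equation}
\begin{equation}
a=(\ln N)'=p+q,\qquad h=a+q-1,\qquad \kappa=\sqrt{q(2-q)}=\frac{Br}{\Lambda}.
\end{equation}
The light rings are the zeros of $h=(\ln(N\Lambda/r))'$. All derivatives below follow from
\begin{equation}\label{rule}
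p'=-p(1+2p),\qquad q'=\kappa^2,\qquad (x^jp^k)'=x^j\big[(2j-k)p^k-2kp^{k+1}\big].
\end{equation}
Since $(\ln p)''>0$ and $(\ln x)''=0$, every monomial $x^jp^k$ with $k\ge0$ is convex in $s$. A point $(p,q)$ with $p>0$ and $0<q<2$ corresponds to one radius and one field,
\begin{equation}\label{Bpq}
B=\frac{2p}{1+2p}\sqrt{\frac q{2-q}} .
\end{equation}

On a circular orbit $u=\gamma v$, where $v$ is the velocity measured by static observers and $\gamma^2=1+u^2$. The condition $V'=0$ reads $uu'=-a\gamma^2$, so $u\neq0$. Solving \eqref{V} for $L$ and $e$ in terms of $u$ and $u'$ gives
\begin{equation}\label{EL}
E=N\gamma,\qquad L=\frac r2\Big(u+\frac{a\gamma^2}u\Big),\qquad \kappa e=\frac au+hu .
\end{equation}
In particular, $L$ always has the sign of $d\phi/dt$ on a circular orbit. In the rest of this section we take $u>0$ and use the signed charge $\ve=e\sgn L$. The Lorentz force points outwards when $\ve>0$. In the convention $e<0$ of \cite{Du}, this is the case $L<0$.

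Put $y=v^2$. Circular orbits correspond one-to-one to the points $(r,y)$ of the strip $r>2$, $0<y<1$, and the charge they require is
\begin{equation}\label{eps}
\ve(r,y)=\frac1\kappa\Big(\frac au+hu\Big)=\frac{a-(1-q)y}{\kappa\sqrt{y(1-y)}} .
\end{equation}
Note that $\ve_y$ has the sign of
\[
Z=hu^2-a .
\]
For given $\ve$, the solutions of \eqref{eps} are
\begin{equation}\label{branches}
u_{\rm slow}=\frac{2a}{\kappa(\ve+\sqrt{\ve^2-G})},\qquad u_{\rm fast}=\frac{\kappa(\ve+\sqrt{\ve^2-G})}{2h},\qquad G=\frac{4ah}{\kappa^2}.
\end{equation}
For $\ve\le0$ only the slow branch exists, and it exists exactly where $h<0$. For $\ve>0$ the slow branch exists where $G\le\ve^2$, and the fast branch where $0<G\le\ve^2$. We have $Z<0$ on the slow branch and $Z>0$ on the fast one, except at their junctions $G=\ve^2$, where $Z=0$.

Using $u''=u$ at fixed $(L,e)$, we find
\begin{equation}\label{S}
S\equiv\tfrac12(\ln V)''=y+\frac{a^2}y-2a^2+a',\qquad \Omega_r^2=\frac{f^2S}{r^2}.
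\end{equation}
We call an orbit stable, marginal or unstable when $S>0$, $S=0$ or $S<0$. A stable orbit is a strict minimum of $V(r,\theta)$, so conservation of $E$ and $L$ makes it nonlinearly stable in $(r,\theta)$.

Let $\D=\partial_s-2a(1-y)\partial_y$, which is the radial derivative at fixed $E$. From $\D u=-a\gamma^2/u$ and $\kappa'=(1-q)\kappa$, direct differentiation gives the two identities on which the analysis rests:
\begin{equation}\label{key}
\D\ve=\frac{\gamma^2}{\kappa u}\,S,\qquad \D S=3T+2a\Big(1+\frac1y\Big)S .
\end{equation}
Here $3T=a''-6aa'+4a^3-4a$ does not depend on the particle. Explicitly,
\begin{equation}\label{T}
T=8p^3+(8q+4)p^2+(6q^2-2q-1)p+2q^2(2q-3).
\end{equation}
At a point with $Z=0$ we have $h>0$, $\ve=\sqrt G$ and $\ve_y=0$. Hence $\D\ve=(\sqrt G)'$ there, and
\begin{equation}\label{junction}
\sgn S=\sgn G'\qquad\text{where } Z=0 .
\end{equation}

\subsection{The constraint on the magnetic field}

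In terms of $p$ and $x$,
\begin{equation}\label{G}
G=(p+2)(p+3)x+2p^2+4p-2+\frac{p(p-1)}x,\qquad xG'=C_2x^2-2C_1x+C_0,
\end{equation}
where
\[
C_2=12+5p-10p^2-4p^3,\qquad C_1=2p(1+p)(1+2p),\qquad C_0=p(3-2p-4p^2).
\]
The discriminant factorizes:
\begin{equation}\label{disc}
C_1^2-C_0C_2=p(8p+9)(8p^2+5p-4).
\end{equation}

\begin{lemma}\label{lG}
For every $B$, the function $G$ tends to $+\infty$ at both ends of $(2,\infty)$ and has exactly one critical point $r_0$. This point is a nondegenerate minimum, and $r_0<9/2$. The minimum value $G_0(B)$ is strictly increasing, is negative for small $B$, and tends to $+\infty$ as $B\to\infty$.
\end{lemma}

\begin{proof}
The limits in $r$ follow from \eqref{G}. For $p\le0.46$, the discriminant \eqref{disc} is negative and $C_2>0$, so $G'>0$. For $p\ge0.46$,
\[
\Big(\frac{p(p-1)}x\Big)''=\frac px\,(24p^3+28p^2+2p-9)>0,
\]
and the other terms of $G$ are convex, so $G''>0$. This proves the statements about $r_0$.

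At the minimum,
\[
\frac{dG_0}{d\ln B}=2(p+2)(p+3)x+\frac{2p(1-p)}x,
\]
which is positive if $p\le1$. If $p>1$, then $C_0<0$, $C_1>12$ and $C_2<3$. The equation $G'=0$ then forces $C_2>0$ and $x>2C_1/C_2>8$, so the derivative is again positive. Finally, $h(4)<0$ for small $B$, while $G\ge6x-2-1/(4x)$ and $x>B^2$.
\end{proof}

Let $B_c$ be the unique zero of $G_0$. Since $G$ has the sign of $h$, there are two simple light rings $\ell_1<r_0<\ell_2$ for $B<B_c$, with $h<0$ exactly between them. They merge at $B_c$, and $h>0$ everywhere for $B>B_c$. The equations $h=h'=0$ give $q=(7-\sqrt{19})/10$ and $p=1-2q$. Then \eqref{Bpq} reproduces the known value $B_c\simeq0.1894$. For $B>B_c$ we write $e_0=\sqrt{G_0}$.

\subsection{Marginally stable orbits}

Introduce
\begin{align}
K&=2a^2-2a-a'=4p^2+4pq+3q^2-p-4q,\\
J&=a^2-1-a'=3p^2+(2q+1)p+2q^2-2q-1 .
\end{align}
Then $K-J=(a-1)^2$, and
\begin{equation}\label{S2}
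S=\Big(\frac av-v\Big)^2-K=\frac{a^2}{u^2}-\frac1{\gamma^2}-J .
\end{equation}
Thus $S=0$ requires $K\ge0$, and its solutions $y_\pm=v_\pm^2$ are
\begin{equation}\label{vpm}
v_\pm=\tfrac12\big(\sqrt{K+4a}\pm\sqrt K\big),\qquad y_+y_-=a^2,\qquad (1-y_-)(1-y_+)=-J .
\end{equation}
Substituting any $v_\pm<1$ into \eqref{EL} and \eqref{eps} gives every marginal orbit explicitly in terms of its radius. We denote the set of these orbits in the strip by $\Sigma$.

The definitions of $J$, $K$ and $T$ imply
\begin{equation}\label{JK}
\Big(\frac J{N^4}\Big)'=-\frac{3T}{N^4},\qquad \Big(\frac K{r^2N^2}\Big)'=-\frac{3T}{r^2N^2},\qquad J=-h'\ \text{ where } h=0 .
\end{equation}
The shape of $\Sigma$ is therefore controlled by the sign of $T$. Define
\begin{equation}\label{B12}
B_1=\max_{J=0}B\simeq0.350,\qquad B_2=\max_{T=0}B\simeq0.368,
\end{equation}
where $B$ is the function \eqref{Bpq} of $(p,q)$. The maxima are attained at $(p,q)\simeq(0.304,0.923)$ and $(0.252,1.095)$, respectively.

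\begin{lemma}\label{lT}
For $B<B_2$, $T$ has exactly two zeros $z_1<z_2$. They are simple, and $T<0$ exactly between them. For $B=B_2$, $T\ge0$ with one zero. For $B>B_2$, $T>0$.
\end{lemma}

\begin{proof}
The function $H=(1+x)^3T/x^2$ equals
\begin{align*}
H={}&\frac{8p^3+4p^2-p}{x^2}+\frac{24p^3+28p^2-7p}{x}\\
&+(24p^3+44p^2+13p-24)+(8p^3+20p^2+19p+8)x .
\end{align*}
It tends to $+\infty$ at both ends of $(2,\infty)$. By \eqref{rule},
\begin{align*}
H'={}&\frac p{x^2}(5-22p-72p^2-48p^3)+\frac px(21-98p-232p^2-144p^3)\\
&-p(13+114p+248p^2+144p^3)+x(16+19p-38p^2-88p^3-48p^4).
\end{align*}
For $p\le1/8$ the four brackets are, in order, $>0$, $>4$, $<32$ and $>16$. Hence
\[
H'>4p/x+16x-32p\ge16\sqrt p-32p>0 .
\]
The second derivatives of the first two terms of $H$ are
\begin{gather*}
\frac p{x^2}(-25+122p+592p^2+816p^3+384p^4),\\
\frac px(-63+350p+1552p^2+2256p^3+1152p^4).
\end{gather*}
Both are positive for $p\ge1/8$, and the other two terms of $H$ are convex. So $H$ has exactly one critical point, a nondegenerate minimum, and $T$ has at most two zeros.

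By Descartes' rule, \eqref{T} has one simple positive root $p(q)$ for $0<q<3/2$, and none for $q\ge3/2$. Moreover $p(q)\to0$ as $q\to3/2$. Along this arc, \eqref{Bpq} is continuous and tends to zero at both ends. It therefore has a maximum $B_2$ and takes every smaller positive value at least twice. This proves the claims for $B\ne B_2$. At $B_2$ the function $H$ cannot be negative anywhere, since it would remain so for slightly larger $B$.
\end{proof}

\begin{lemma}\label{lsign}
(i) If $p\ge2/5$, then $T>0$. In particular $z_1>9/2>r_0$. (ii) If $K\ge0$ and $T\le0$, then $q>4/5$ and $a>1$.
\end{lemma}

\begin{proof}
(i) For $p\ge2/5$ we have $\partial_pT>0$. At $p=2/5$, $T=4q^3-3.6q^2+0.48q+0.752$, which is positive because $4q^3-3.6q^2\ge-0.432$.

(ii) We use the identity
\[
T=\big(2p+\tfrac32\big)K+\tfrac12p+q\big(4q^2-\tfrac{21}2q+6\big).
\]
The last bracket is positive for $q\le4/5$, so $q>4/5$. If $a\le1$, then $q<1$ and
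\[
0\le K=4pa-p+3q^2-4q\le3q^2-7q+3 .
\]
This gives $q<3/5$, a contradiction.
\end{proof}

\begin{lemma}\label{lJ}
We have $B_c<B_1<B_2$. For $B>B_1$, $J>0$ everywhere. For $B\le B_1$, $J\le0$ exactly on an interval $[j_1,j_2]$, with $j_1\le z_1\le j_2<z_2$. The endpoints are distinct simple zeros for $B<B_1$, and $j_1=z_1=j_2$ for $B=B_1$.
\end{lemma}

\begin{proof}
The equation $J=0$ has one positive root $p$ for $0<q<(1+\sqrt3)/2$, and none otherwise. Along this arc, \eqref{Bpq} again tends to zero at both ends. As in Lemma~\ref{lT}, $J$ has at least two zeros for $B<B_1$, is nonnegative with a zero for $B=B_1$, and is positive for $B>B_1$.

Now $J/N^4$ tends to $+\infty$ as $r\to2$ and to $0$ as $r\to\infty$. For $B\ge B_2$ it is strictly decreasing by \eqref{JK}, hence positive, so $B_1<B_2$. For $B<B_2$ it decreases up to $z_1$, increases up to $z_2$, and then decreases to $0$. This gives the stated pattern of zeros.

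At $B_c$, the double light ring has $J=-h'=0$ and $a=1-q<1$. At $B_1$, the only zero of $J$ has $T=0$ and $K\ge J=0$, so $a>1$ there by Lemma~\ref{lsign}. Hence $B_c<B_1$.
\end{proof}

\begin{lemma}\label{lSigma}
For $B>B_1$, $\Sigma$ is the graph of $y_-$ over $(2,\infty)$. For $B\le B_1$ it consists of two arcs. The inner arc $\Sigma_1$ lies in $r<z_1$ and runs from $r\to2$ to the boundary point $(r,y)=(j_1,1)$. The outer arc $\Sigma_2$ is the graph of $y_-$ over $(j_2,\infty)$. It starts at $(j_2,1)$, and $h(j_2)>0$.
\end{lemma}

\begin{proof}
Where $J>0$ we have $K>0$, and \eqref{vpm} gives $y_-<1<y_+$. It remains to examine $[j_1,j_2]$. There $J\le0$, so by \eqref{vpm} a root in $(0,1)$ requires $K\ge0$ and $a<1$.

On $[z_1,j_2]$ we have $T\le0$, so Lemma~\ref{lsign} excludes such a root. The same lemma gives $a(j_2)>1$. Hence $h(j_2)>0$, and $y_-\to1$ as $r\downarrow j_2$.

On $[j_1,z_1]$ the function $K/(r^2N^2)$ is strictly decreasing, and $K(j_1)\ge0$. So $K\ge0$ precisely on a subinterval $[j_1,k]$. On $(j_1,k]$ we have $J<0\le K$, hence $a\ne1$. There are three cases.
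\begin{itemize}
\item If $a(j_1)>1$, there are no roots in $(0,1)$ on this subinterval, and $y_-\to1$ as $r\uparrow j_1$.
\item If $a(j_1)=1$, then $K(j_1)=0$ and $k=j_1$, and the same conclusion holds.
\item If $a(j_1)<1$, then $a<1$ on $[j_1,k]$. Lemma~\ref{lsign} gives $k<z_1$, so $K(k)=0$. The graph of $y_-$ continues to $r=k$, joins the graph of $y_+$ there, and returns along it to $(j_1,1)$.\qedhere
\end{itemize}
\end{proof}

We can now follow the charge along $\Sigma$. For $B<B_2$ define
\begin{equation}\label{epm}
e_-(B)=\ve\big(z_2,y_-(z_2)\big),\qquad
e_+(B)=\begin{cases}\ve\big(z_1,y_-(z_1)\big),&B_1<B<B_2,\\ +\infty,&B\le B_1.\end{cases}
\end{equation}

\begin{proposition}\label{pmain}
Traverse each arc of $\Sigma$ starting from the end named first in Lemma~\ref{lSigma}. Then $\ve$ varies as follows, each arrow denoting a strictly monotone stretch:
\[
\begin{array}{lll}
B<B_c: & \Sigma_1:\ \infty\searrow-\infty, & \Sigma_2:\ \infty\searrow e_-\nearrow\infty;\\
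B=B_c: & \Sigma_1:\ \infty\searrow0, & \Sigma_2:\ \infty\searrow e_-\nearrow\infty;\\
B_c<B\le B_1: & \Sigma_1:\ \infty\searrow e_0\nearrow\infty, & \Sigma_2:\ \infty\searrow e_-\nearrow\infty;\\
B_1<B<B_2: & \multicolumn{2}{l}{\Sigma:\ \ \infty\searrow e_0\nearrow e_+\searrow e_-\nearrow\infty;}\\
B\ge B_2: & \multicolumn{2}{l}{\Sigma:\ \ \infty\searrow e_0\nearrow\infty.}
\end{array}
\]
In each row, the first stretch consists of slow orbits and all the others consist of fast orbits. We have $e_->0$, and $e_->e_0$ when $B>B_c$. Along a branch \eqref{branches}, $S$ changes sign at every marginal orbit with $TZ\ne0$.
\end{proposition}

\begin{proof}
Consider the vector field $\xi=-S_y\D+3T\partial_y$. By \eqref{key}, on $\Sigma$ it satisfies
\begin{equation}\label{xi}
\xi S=0,\qquad \xi\ve=3T\,\ve_y,\qquad\text{so that}\qquad \sgn(\xi\ve)=\sgn(TZ).
\end{equation}
It does not vanish on $\Sigma$. Indeed, $S_y=1-a^2/y^2=0$ implies $K=0$ and $a=y<1$, and then $T>0$ by Lemma~\ref{lsign}. So $\nabla S\neq0$ on $\Sigma$, and $\xi$ is a nonzero tangent field. It points to larger $r$ where $y=y_-<a$, which is the chosen orientation. Where $TZ\ne0$, the level curves of $\ve$ cross $\Sigma$ transversally. This proves the last claim.

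By \eqref{junction} and Lemma~\ref{lG}, $Z$ has no zero on $\Sigma$ for $B\le B_c$. For $B>B_c$ it has exactly one, located at $r_0<z_1$, where $\ve=e_0$. The behaviour at the ends of the arcs is as follows.
\begin{itemize}
\item As $r\to2$, $y_-\to1/4$, $Z\sim-2p/3<0$ and $\ve\to+\infty$.
\item As $r\to\infty$, $y_-\to4-2\sqrt3$, $Z\to2\sqrt3-2>0$ and $\ve\to+\infty$.
\item At an end with $y\to1$ and $h\ne0$, both $Z$ and $\ve$ tend to $\sgn(h)\,\infty$.
\end{itemize}
We have $h(j_2)>0$, and $h(j_1)>0$ when $B>B_c$. For $B<B_c$, $Z<0$ on all of $\Sigma_1$, so $h(j_1)\le0$. Equality would make $j_1$ a double light ring by \eqref{JK}, so $h(j_1)<0$.

For $B=B_c$, the double light ring is a zero of $J$ with $a<1$, so it is $j_1$. Along $\Sigma_1$, \eqref{S2} gives $u^2J\to a^2-1\neq0$. Since $J$ has a simple zero and $h$ a double zero at $j_1$, we get $hu\to0$ and hence $\ve\to0$.

These facts fix the sign of $Z$ everywhere on $\Sigma$, and Lemma~\ref{lT} fixes the sign of $T$. The table now follows from \eqref{xi}. Finally, $h>0$ at $z_2$ by Lemma~\ref{lsign}, so $e_-\ge\sqrt{G(z_2)}>0$. Also $G(z_2)>G_0$.
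\end{proof}

\section{Synchrotron radiation of charged particles in SMBH spacetime}\label{s3}

We use the emission model of \cite{Narayan,Gelles,Du}. In the emitter's frame the polarization is orthogonal to the photon momentum and to the magnetic field, and it is then parallel transported along the ray. In this section $v$ carries the sign of $L$.

\subsection{Polarization along an arbitrary ray}

In the static orthonormal frame at the source, the emitter moves along $(1;0,0,v)$ and the photon along $(1;n_r,n_\theta,n_\phi)$, with $|\mathbf n|=1$. The comoving magnetic field points along $\hat\theta$. The vector orthogonal to all three is
\begin{equation}
\Pi\propto(vn_r;\ v-n_\phi,\ 0,\ n_r).
\end{equation}
For $\mathbf n\neq\pm\hat\phi$, project it on the screen basis
\[
\boldsymbol\sigma_1=\frac{(n_\theta,-n_r,0)}{\sqrt{1-n_\phi^2}},\qquad
\boldsymbol\sigma_2=\frac{\hat\phi-n_\phi\mathbf n}{\sqrt{1-n_\phi^2}} .
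\]
The angle of the polarization from $\boldsymbol\sigma_1$ is
\begin{equation}\label{psi}
\psi=\arg\big[n_\theta(v-n_\phi)+i\,n_r(1-vn_\phi)\big]\pmod\pi .
\end{equation}
Parallel transport preserves scalar products. The observed angle is therefore $\chi=\chi_0\pm\psi$, where $\chi_0$ and the sign depend on the ray but not on the emitter.

Two consequences hold for every inclination and image order. First, the map $v\mapsto(v-n_\phi)/(1-vn_\phi)$ is injective. Hence two different circular orbits of the same radius, which have the same image track, have different polarization on every ray with $n_rn_\theta\ne0$. This proves in general the effect seen in \cite{Du} for $e=-1$, and it also separates the slow branch from the fast one.

Second, the photon is aligned with the field exactly when $n_r=0$ and $n_\phi=v$. Near that direction the bracket in \eqref{psi} is $-n_\theta\,\delta n_\phi+i(1-v^2)n_r$ to first order. This zero is nondegenerate, so $\psi$ changes by $\pm2\pi$ around it, and by nearly $\pm\pi$ along a straight track that narrowly misses it. This is the rapid swing found in \cite{Du}. The related change in the topology of Stokes loops is known in Kerr and flat spacetime \cite{Gelles,Vincent}.

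\subsection{Propagation to an observer on the axis}

Let a static observer sit on the axis at $r=r_o$, and put $f_o=f(r_o)$. A ray that reaches the axis has zero axial angular momentum, so $n_\phi=0$ and the ray stays in a meridional plane. The metric on that plane is conformal to the Schwarzschild one, so the ray follows a Schwarzschild path \cite{Junior,Lensing}. Let $\lambda$ be its impact parameter and $m$ the number of equatorial crossings between source and observer. Then
\begin{equation}\label{lens}
\int\frac{\lambda\,|d\bar r|}{\bar r\sqrt{\bar r^2-\lambda^2f(\bar r)}}=\Big(m+\frac12\Big)\pi,\qquad
|n_\theta|=\frac{\lambda\sqrt f}r,\qquad \sin\vartheta=\frac{\lambda\sqrt{f_o}}{r_o},
\end{equation}
where the integral runs along the ray and $\vartheta$ is the angular radius of the image. None of these relations contains $B$.

The meridional plane is the fixed set of a reflection isometry, so its unit normal is parallel along the ray. Hence $\boldsymbol\sigma_1$ and $\boldsymbol\sigma_2$ arrive as the radial and azimuthal directions on the observer's sky. By \eqref{psi}, the angle between the observed polarization and the radial direction satisfies
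\begin{equation}\label{polar}
|\tan\psi|=\frac{\sqrt{r^2-\lambda^2f}}{|v|\,\lambda\sqrt f},\qquad |v|=\frac u{\sqrt{1+u^2}},
\end{equation}
with $u$ given by \eqref{branches}. Since $v\ne0$, this observer never receives an aligned photon. On the observer's clock, the image rotates with angular velocity
\begin{equation}\label{Om}
\Omega_o=\frac{|v|\Lambda^2\sqrt f}{r\sqrt{f_o}} .
\end{equation}

\section{Results}\label{s4}

We begin with the constraint on the field. By Lemma~\ref{lG}, the equation $G_0(B)=e^2$ has a unique solution $\Bm(|e|)$, which increases strictly from $\Bm(0)=B_c$ to infinity.

\begin{theorem}[Existence]\label{t1}
\leavevmode
\begin{enumerate}
\item Circular orbits with $\ve\le0$ exist if and only if $B<B_c$. Their radii fill the interval $(\ell_1,\ell_2)$.
\item Circular orbits with $\ve>0$ exist if and only if $B\le\Bm(\ve)$. Their radii fill a single interval $[r_-,r_+]$, with $G(r_\pm)=\ve^2$.
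\item A particle of charge $e$ has a stable circular orbit if and only if $B<\Bm(|e|)$.
\item The curve $B=\Bm(|e|)$ is given by
\begin{equation}\label{boundary}
\begin{gathered}
x=\frac{2p(1+p)(1+2p)\pm\sqrt{p(8p+9)(8p^2+5p-4)}}{12+5p-10p^2-4p^3},\qquad B=\frac{2p\sqrt x}{1+2p},\\
e^2=(p+2)(p+3)x+2p^2+4p-2+\frac{p(p-1)}x,
\end{gathered}
\end{equation}
where $p\ge(3\sqrt{17}-5)/16$ and the sign range over all choices giving $x>0$ and $e^2\ge0$. Let $p_\infty\simeq1.1024$ be the positive root of $4p^3+10p^2-5p-12$. Then
\begin{equation}
\lim_{|e|\to\infty}\frac{\Bm}{|e|}=\frac{2p_\infty}{(1+2p_\infty)\sqrt{(p_\infty+2)(p_\infty+3)}}\simeq0.1928 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Parts 1 and 2 follow from \eqref{branches} and Lemma~\ref{lG}.

For part 3, let $e\ne0$ and choose the sense of rotation with $\ve=|e|$. If $B<\Bm$, then $G'(r_+)>0$, so the orbit at $r_+$ is stable by \eqref{junction}. If $B=\Bm$, the only circular orbit is at $r_0$, and it is marginal. If $e=0$ and $B<B_c$, then $u\to\infty$ as $r\uparrow\ell_2$, and $S\to-J=h'>0$.

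For part 4, every solution of $G'=0$ is the global minimum for its value of $B$. Solving this quadratic with \eqref{disc} gives \eqref{boundary}. As $B\to\infty$ we have $x\to\infty$, which forces $C_2\to0$, and the limit follows.
\end{proof}

For example, the upper sign with $p\simeq0.5102$ gives $\Bm(2)\simeq0.340$. This agrees with the range $B\le0.34$ over which ISCOs with $e=-2$ are plotted in \cite{Du}.

We next determine which of these orbits are stable. By a \emph{gap} we mean an interval of unstable orbits on one branch, with stable orbits on both sides.

\begin{theorem}[Stability]\label{t2}
Suppose that $\ve>0$ and $B<\Bm(\ve)$, or that $\ve\le0$ and $B<B_c$.
\begin{enumerate}
\item The slow branch has exactly one marginal orbit, its ISCO. All slow orbits inside it are unstable, and all those outside it are stable.
\item For $\ve>0$ and $B\le B_c$, the fast branch has two pieces. The piece $[r_-,\ell_1)$ is unstable. The piece $(\ell_2,r_+]$ is stable, apart from at most one gap.
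\item For $\ve>0$ and $B>B_c$, the fast branch covers $[r_-,r_+]$. It is unstable up to its own ISCO and stable beyond it, apart from at most one gap.
\item The gap is present if and only if
\begin{equation}\label{gap}
B<B_2\qquad\text{and}\qquad e_-(B)<\ve<e_+(B).
\end{equation}
It then contains the radius $z_2$.
\end{enumerate}
In the borderline cases $\ve=e_-$ and $\ve=e_+$, the fast branch has in addition one isolated marginal orbit, at $z_2$ and $z_1$ respectively, across which $S$ keeps its sign. Apart from these cases, the number of marginal orbits is
\begin{center}
\begin{tabular}{l|cc}
 & without gap & with gap\\ \hline
$\ve\le0$, $B<B_c$ & 1 & --\\
$\ve>0$, $B\le B_c$ & 1 & 3\\
$\ve>0$, $B_c<B<B_2$ & 2 & 4\\
$\ve>0$, $B\ge B_2$ & 2 & --
\end{tabular}
\end{center}
All of them are given by \eqref{vpm} and \eqref{eps}.
\end{theorem}

\begin{proof}
The marginal orbits with a given $\ve$ are counted, and assigned to their branches, by Proposition~\ref{pmain}. It remains to find the sign of $S$ between them.

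By \eqref{junction}, $S<0$ at $r_-$ and $S>0$ at $r_+$. When $\ve\le0$, the slow branch ends at the light rings with $u\to\infty$. There $S\to h'$, which is negative at $\ell_1$ and positive at $\ell_2$. The slow branch has exactly one zero of $S$, so part 1 follows.

For $B\le B_c$, all fast marginal orbits lie on $\Sigma_2$. Since $j_2>r_0$ and $h(j_2)>0$, we have $j_2>\ell_2$. So $S$ has no zero on the inner piece and is negative there. On the outer piece $S(r_+)>0$. This piece has no zero for $\ve<e_-$, and two sign changes, one on each side of $z_2$, for $\ve>e_-$.

For $B>B_c$, $S$ goes from negative to positive along the fast branch. Under \eqref{gap} it changes sign three times: once below $z_1$, once between $z_1$ and $z_2$, and once beyond $z_2$. If \eqref{gap} fails and $\ve\neq e_\pm$, it has a single zero.

In the borderline cases, every zero other than the one at $z_1$ or $z_2$ is a sign change. The signs at the ends of the branch then show that $S$ keeps its sign across that zero. For $B\le B_c$ and $\ve=e_-$ this uses the fact that $S>0$ on $(\ell_2,z_2)$. That holds because $S\ge0$ there by continuity from $\ve<e_-$, and $S$ has no zero there.
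\end{proof}

As a check, take $B=0.02$ and $r=5.6382$. Eq.~\eqref{vpm} gives $y_-\simeq0.2350$ and $y_+\simeq0.3364$, and \eqref{eps} gives $\ve\simeq+1.000$ and $-1.000$. This is the common ISCO radius reported in \cite{Du} for the two senses of rotation at $e=-1$.

The gap condition can be turned into sharp thresholds for the charge. Let $e_*\simeq3.82$ be the value of $\ve(r,y_-)$ at the double zero of $T$ for $B=B_2$.

\begin{theorem}[Thresholds for the gap]\label{t3}
The function $e_-$ decreases strictly from $5$ to $e_*$ on $(0,B_2)$. The function $e_+$ decreases strictly from $\infty$ to $e_*$ on $(B_1,B_2)$. Consequently:
\begin{enumerate}
\item for $|e|\le e_*$ there is no gap at any $B$;
\item for $e_*<|e|<5$ there is a gap exactly when $e_-^{-1}(|e|)<B<e_+^{-1}(|e|)$;
\item for $|e|\ge5$ there is a gap exactly when $0<B<e_+^{-1}(|e|)$, and in particular for all $B\le B_1$.
\end{enumerate}
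\end{theorem}

\begin{proof}
Where $J>0$, let $\mathcal E(p,q)$ be the value of \eqref{eps} at $y=y_-$. The points that define $e_\pm$ have $J>0$ and $T=0$, so $4/5<q<3/2$ by Lemmas~\ref{lT} and~\ref{lsign}. At these points \eqref{xi} gives $p'\mathcal E_p+q'\mathcal E_q=0$. Hence $de_\pm/dB=\mathcal E_q\,\partial_Bq$, which has the sign of $\mathcal E_p$ because $p'<0<q'$ and $\partial_Bq>0$.

Differentiating \eqref{eps} along $S=0$ at fixed $q$, we obtain
\begin{equation}\label{Ep}
\kappa\,\mathcal E_p=\frac{\gamma^2}u\left[1-\frac{\big((h+a)y-a\big)\big((4a+1+4p)y-2a\big)}{2(1-y)(a^2-y^2)}\right].
\end{equation}

We first show that $y_->2/3$. Since $y_+>1$, it suffices to show that $S>0$ at $y=2/3$. When $T=0$,
\[
6S\big|_{y=2/3}=4-3a^2+6a'+2T=16p^3+(16q-7)p^2+(12q^2-10q-8)p+g(q),
\]
where
\[
g(q)=8q^3-21q^2+12q+4=(q-1.4)^2(8q+1.4)+0.24q+1.256 .
\]
For $4/5<q\le1$ we have $g\ge g(1)=3$, so the expression exceeds $5.8p^2-8.32p+3>0$. For $q\ge1$ we have $g>1$, so it exceeds $9p^2-6p+1\ge0$.

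For $y>2/3$, the numerator of the fraction in \eqref{Ep} exceeds $\frac29(p+3q-2)(5p+q+1)$. Its denominator is positive and less than $\frac29(3a^2-\frac43)$. The difference of these two bounds is $\frac29$ times
\[
2p^2+(10q-9)p+q-\tfrac23>2p^2-p+\tfrac2{15}>0 .
\]
So $\mathcal E_p<0$, and both functions are strictly decreasing.

As $B\uparrow B_2$, the zeros $z_1$ and $z_2$ merge, so $e_\pm\to e_*$. As $B\downarrow B_1$, $J(z_1)\to0$ with $a>1$, so $y_-\to1$ and $e_+\to\infty$. As $B\to0$, the point $z_2$ tends to the end $(p,q)=(0,3/2)$ of the arc $T=0$. There $a=3/2$, $h=2$, $K=3/4$, $\kappa=\sqrt3/2$ and $u=\sqrt3$, so \eqref{eps} gives $e_-\to5$. The three cases now follow from \eqref{gap}.
\end{proof}

Finally, the orbital parameters can be read off from an image.

\begin{theorem}[Polar images]\label{t4}
For an observer on the axis, the images of every order are given exactly by \eqref{lens}--\eqref{Om}. Their radii are those of Schwarzschild spacetime for every $B$. If $M$, $r_o$ and the order $m$ are known and $\tan\psi\neq0$, then $(\vartheta,\psi,\Omega_o)$ determine $r$, $|v|$, $B$ and $\ve$ uniquely.
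\end{theorem}

\begin{proof}
The first two statements were derived in Sec.~\ref{s3}. The angle $\vartheta$ fixes a Schwarzschild ray, and its $(m+1)$th equatorial crossing, counted from the observer, fixes $r$. Then \eqref{polar} gives $|v|$, and \eqref{Om} gives $\Lambda$. Finally $B=2\sqrt{\Lambda-1}/r$, and $\ve$ follows from \eqref{eps}.
\end{proof}

\section{Summary and Discussion}\label{s5}

We have determined all circular orbits of charged test particles in SMBH spacetime, together with their stability. The numerical constraint of \cite{Du} is replaced by the exact curve \eqref{boundary}, which is also the sharp bound for stable motion. The slow branch always has a unique ISCO. The fast branch acquires an ISCO for $B>B_c$, and it has an unstable gap exactly in the region \eqref{gap}. Thus stable orbits need not continue outwards from an ISCO without interruption, and they always end at a finite radius.

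The gap is caused by the gravity of the magnetic field. In weak fields it contains the radius $z_2\simeq2\sqrt3/B$, far outside the region where the test-field approximation applies. In strong fields it moves close to the hole, and it closes at $r\simeq6M$ when $B=B_2$. The charges $|e|=1$ and $2$ used for the images in \cite{Du} lie below $e_*$, so those examples have no gap.

For the radiation, the dependence of the polarization on the orbit is exact at all inclinations, and the whole image is exact for an observer on the axis. For inclined observers, the rays and the angle $\chi_0$ must still be computed numerically. Radiation reaction and plasma effects have been neglected throughout.

\end{document}
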